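\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Measure-valued mass evolution with solution-dependent velocities:\\ boundary absorption, higher dimensions and generic well-posedness}
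\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a continuity equation for measures on a bounded domain, with a solution-dependent velocity, a flow that is stopped at the boundary, and a source term $f\cdot\mu$. Evers, Hille and Muntean proved that a forward Euler scheme converges in one dimension when $f$ is Lipschitz. They left open the case of discontinuous $f$, the limit of a vanishing boundary layer, and higher dimensions. We prove that, in any dimension, the scheme converges jointly with the boundary layer limit up to the first loss of transversality. In one dimension $f$ may be any bounded Borel function. We also find the optimal modulus of continuity of $f$ under which transversality is not needed in one dimension. Counterexamples show that the unrestricted statement is false for every discontinuous $f$ on the interval and for every smooth domain in dimension two or higher. Nevertheless, after a generic and arbitrarily small time-dependent drift is added to the velocity, it holds for all velocities, all piecewise Lipschitz $f$ and all initial measures at once.
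\end{abstract}

\section{Introduction}

Evolution equations for measures describe particles and densities in one framework. On a bounded domain they also offer a natural model of a flux boundary condition: mass stops when it reaches the boundary and is then removed at a given rate. With interactions between the particles, this leads to
\begin{equation}\label{eq:main}
\frac{\partial}{\partial t}\mu_t+\nabla\cdot\big(v[\mu_t]\,\mu_t\big)=f\cdot\mu_t\qquad\text{on }\Ob .
\end{equation}
The basic example is $\Omega=(0,1)$, $v[\mu]=\K*\mu$ and $f=-\ind_{\{1\}}$.

For a prescribed velocity on $[0,1]$, Evers, Hille and Muntean \cite{EHM15} proved well-posedness when $f$ is piecewise Lipschitz and the velocity does not vanish at its discontinuities. They also obtained boundary absorption as the limit of absorption in a thin layer. In \cite{EHM16} they treated solution-dependent velocities by freezing $v[\mu_t]$ on the subintervals of a partition. Their main result, \cite[Theorem 3.10]{EHM16}, states that these Euler approximations converge to a limit that does not depend on the partitions, provided that $\Omega=(0,1)$ and $f$ is Lipschitz. Evers \cite{Ev16} showed that the limit is a weak solution.

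The Lipschitz condition excludes the basic example. Three questions are raised in \cite[Remark 2.3 and Section 5]{EHM16}, and the first two again in \cite[Section 5]{Ev16}. Does the theorem hold for piecewise Lipschitz $f$? Does the Euler limit commute with the boundary layer limit? Does the theorem hold in higher dimensions? We are not aware of earlier answers. Nonlocal transport has been studied on networks \cite{CDT} and on higher-dimensional domains \cite{CSW}, but in the latter work mass is conserved and slides along the boundary instead of stopping.

Informally, our answers are as follows.

\medskip
\noindent\textsc{Theorem.} \emph{All three questions have a positive answer until the velocity first fails to be transversal, at a point in the support of the solution, to the set where the model is discontinuous. After that time all three can have a negative answer. A generic continuous drift, which can be taken arbitrarily small, makes all three answers positive on the whole time interval and for all data.}
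\medskip

Several ingredients have precedents. The gain of regularity from integrating $f$ along orbits appears, for a fixed velocity and piecewise Lipschitz $f$, in \cite{EHM15}. The first estimate in Lemma \ref{lem:flux} is a version of the $W^{1,1}$-Lipschitz continuity of the stop operator \cite{BS,De}. The representation of solutions by measures on curves is standard \cite{AGS}; see \cite{AS} for equations with a reaction term. Second-order Osgood arguments are used for the Vlasov--Poisson system in \cite{Mi,CISS}. Generic uniqueness by Baire category goes back to Orlicz \cite{Or}. Regularization by an oscillating input is known as dither in control theory \cite{ZS}, and regularization of ODEs by generic additive perturbations is developed in \cite{GG}.

In \S\ref{sec:prelim} we establish the estimates for prescribed velocities. The main results are stated in \S\ref{sec:main} and proved in \S\ref{sec:proofs}. In \S\ref{sec:disc} we discuss their scope.

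\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and perturbations}

Throughout, $\Omega=(0,1)$ if $d=1$, and $\Omega\subset\R^d$ is a bounded domain with $C^2$ boundary if $d\ge2$. Fix $\varrho\in C^2(\R^d)$ that is positive in $\Omega$ and equals the signed distance to $\pO$ in a collar around $\pO$. Then $n:=-\nabla\varrho$ extends the outer unit normal. We put
\[
b:=1\quad\text{if }d=1,\qquad b:=n\quad\text{if }d\ge2 .
\]

The space $\BL$ of Lipschitz functions on $\Ob$ has the norm $\|\phi\|_\BL=\|\phi\|_\infty+|\phi|_{\rm L}$, where $|\phi|_{\rm L}$ is the Lipschitz constant. For measures, $\|\cdot\|$ always denotes the dual norm $\|\cdot\|^*_\BL$. On the cone $\CM^+$ of finite positive Borel measures on $\Ob$ it equals the total mass and metrizes weak convergence. The sets $\CM_R:=\{\mu\in\CM^+:\|\mu\|\le R\}$ are compact. Convergence of curves of measures is always uniform in time.

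The masses of $\mu,\tilde\mu\in\CM^+$ differ by at most $\|\mu-\tilde\mu\|$. If the heavier measure is scaled down to the mass of the lighter one, then Kantorovich--Rubinstein duality gives a coupling $\pi$ of the two resulting measures with
\begin{equation}\label{eq:coupling}
\int|x-y|\,d\pi\le C_\Omega\|\mu-\tilde\mu\|.
\end{equation}

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalized so that $\omega(r)\ge r$. A function $f$ is \emph{$\omega$-continuous} on a set if $|f(x)-f(y)|\le C\omega(|x-y|)$ there, for some $C$.

\begin{assumption}[The perturbation]\label{ass:f}
The function $f:\Ob\to\R$ is bounded and Borel. A modulus $\omega$ and a closed set $S\subset\Ob$ are given such that:
\begin{enumerate}
\item[(i)] if $d=1$, then $f$ is $\omega$-continuous on each compact subset of $[0,1]\setminus S$;
\item[(ii)] if $d\ge2$, then $S=\pO$, and $f$ is $\omega$-continuous on $\Omega$ and on $\pO$ separately.
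\end{enumerate}
\end{assumption}

For $d=1$, every bounded Borel function qualifies with $S=[0,1]$. We call $f$ \emph{piecewise Lipschitz} if either $d=1$, $S$ is finite and $f$ is Lipschitz on each component of $[0,1]\setminus S$, or $d\ge2$ and $f$ is Lipschitz on $\Omega$ and on $\pO$.

For a bounded Borel function $\tilde f$, let $\Delta(\tilde f,f)$ be the infimum of all $\eps>0$ such that
\[
|\tilde f-f|\le\eps\ \text{ on }\ \pO\cup\{\dist(\cdot,S)\ge\eps\},
\qquad\text{and, if $d=1$,}\qquad
\sup_x\Big|\int_0^x(\tilde f-f)\Big|\le\eps .
\]
For example, the boundary layer $f_\eps(x)=-(1-(1-x)/\eps)^+$ satisfies $\Delta(f_\eps,-\ind_{\{1\}})\le\eps$, with $S=\{1\}$.

\subsection{Properties of the stopped flow}

Let $w:\Ob\to\R^d$ be Lipschitz, and extend it to a Lipschitz field on $\R^d$. As in \cite[Section 2.2]{EHM16}, the \emph{stopped flow} $\Phi^w_t(x)$ follows the orbit of $x$ up to the infimum of the times at which this orbit lies outside $\Ob$, and is constant afterwards. This is a semigroup of Borel maps, and it does not depend on the extension.

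We need a time-dependent version. A \emph{field} is a Borel map $u:[0,T]\times\Ob\to\R^d$ with $\sup_t\|u_t\|_\BL<\infty$.

\begin{definition}
A Lipschitz curve $X:[0,T]\to\Ob$ is a \emph{characteristic} of $u$ if there is a measurable $\chi:[0,T]\to\{0,1\}$ such that, for a.e.\ $t$,
\[
\dot X=\chi\,u_t(X),\qquad\text{and}\qquad \chi=0\ \Longrightarrow\ X\in\pO\ \text{ and }\ u_t(X)\cdot n(X)\ge0 .
\]
The pair $(X,W)$ with $W(t)=\int_0^tf(X(s))\,ds$ is then a \emph{weighted characteristic} of $(u,f)$.
\end{definition}

Orbits of stopped flows are characteristics. We often use that the derivatives of two Lipschitz functions agree a.e.\ on the set where the functions agree. For instance, $\frac{d}{dt}\varrho(X)=-\chi\,u_t(X)\cdot n(X)$ vanishes a.e.\ on $\{X\in\pO\}$. So a.e.\ on that set we have $u\cdot n\ge0$, and $\chi=0$ if $u\cdot n>0$.

In the next two lemmas, $X$ and $Y$ are characteristics of fields $u$ and $\tilde u$, with indicators $\chi$ and $\tilde\chi$, and $\tilde f$ is bounded and Borel. We write $\Delta=\Delta(\tilde f,f)$ and
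\begin{gather*}
p(t)=u_t(X(t))\cdot b(X(t)),\qquad q(t)=\tilde u_t(Y(t))\cdot b(Y(t)),\\
D(t)=|X(0)-Y(0)|+\int_0^t\|u_s-\tilde u_s\|_\infty\,ds .
\end{gather*}
Constants $C$ may depend on $\Omega$, $T$, $f$ and on bounds for the fields and for $\|\tilde f\|_\infty$. They never depend on the particular characteristics.

\begin{lemma}\label{lem:flux}
If $d=1$, then
\begin{align}
|X(t)-Y(t)|+\int_0^t|p-q|\,ds&\le CD(t),\label{eq:stop}\\
\Big|\int_0^t\big(f(X)p-\tilde f(Y)q\big)\,ds\Big|&\le C\big(D(t)+\Delta\big).\label{eq:flux}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi=p-\dot X$ and $\tilde\xi=q-\dot Y$. Almost everywhere, $\xi>0$ only if $X=1$, and $\xi<0$ only if $X=0$. The same holds for $\tilde\xi$ and $Y$. Thus $\xi-\tilde\xi\ge0$ where $X>Y$, and $\xi-\tilde\xi\le0$ where $X<Y$. On $\{X=Y\}$ we have $\xi-\tilde\xi=p-q$ a.e. In all cases
\[
\frac{d}{dt}|X-Y|+|\xi-\tilde\xi|\le|p-q|\le C|X-Y|+\|u_t-\tilde u_t\|_\infty .
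\]
Gronwall's Lemma gives \eqref{eq:stop} and $\int_0^t|\xi-\tilde\xi|\le CD(t)$.

The substitution rule $\int_0^tf(X)\dot X\,ds=\int_{X(0)}^{X(t)}f$ holds for continuous $f$, and therefore for bounded Borel $f$ by the monotone class theorem. Hence
\[
\int_0^tf(X)p\,ds=\int_{X(0)}^{X(t)}f+f(1)\int_0^t\xi^+ds-f(0)\int_0^t\xi^-ds .
\]
Subtracting the same identity for $\tilde f$ and $Y$ gives \eqref{eq:flux}.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $f$ satisfy Assumption \ref{ass:f}, and let $u$ be Lipschitz in $(t,x)$. Suppose that, for some $c>0$, we have $|p(t)|\ge c$ whenever $\dist(X(t),S)\le c$. Then
\begin{equation}\label{eq:trans}
|X(t)-Y(t)|+\Big|\int_0^t\big(f(X)-\tilde f(Y)\big)ds\Big|\le C\Big(\Delta+D(t)+\int_0^t\omega(D(s))\,ds\Big),
\end{equation}
where $C$ also depends on $c$ and on the Lipschitz constant of $u$.
\end{lemma}

\begin{proof}
\emph{Case 1: $d=1$.} The function $\psi=p/\max(p^2,c^2)$ is Lipschitz in time, and
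\[
f(X)-\tilde f(Y)=\psi\,\big(f(X)p-\tilde f(Y)q\big)+\psi\,\tilde f(Y)(q-p)+(1-\psi p)\big(f(X)-\tilde f(Y)\big).
\]
The integral of the first term is bounded by $C(D(t)+\Delta)$, by integration by parts and \eqref{eq:flux}. The second term is controlled by \eqref{eq:stop}. The third vanishes unless $|p|<c$, and then $\dist(X,S)>c$. At such times
\[
|f(X)-\tilde f(Y)|\le C\big(\Delta+\omega(|X-Y|)\big).
\]
Indeed, if $\Delta$ and $|X-Y|$ are both less than $c/2$, this follows from Assumption \ref{ass:f}, and otherwise from the boundedness of $f$ and $\tilde f$. Together with \eqref{eq:stop}, this proves \eqref{eq:trans}.

\emph{Case 2: $d\ge2$.} We may assume that $c$ is smaller than the width of the collar. Put $y=\varrho(X)$, $\tilde y=\varrho(Y)$ and $\E=|X-Y|+\|u_t-\tilde u_t\|_\infty$. Then $\dot y=-\chi p$, $\dot{\tilde y}=-\tilde\chi q$ and $|p-q|\le C\E$. We claim that
\begin{equation}\label{eq:lyap}
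\frac{d}{dt}|y-\tilde y|+c\,|\chi-\tilde\chi|\le C\E\qquad\text{a.e.}
\end{equation}
This is clear where $\chi=\tilde\chi$. Where $\chi=0$ and $\tilde\chi=1$, we have $y=0$ and $p\ge c$, so the derivative equals $-q\le-c+C\E$. Where $\chi=1$ and $\tilde\chi=0$, we have $\tilde y=0$ and $q\ge0$, and the derivative equals $-p$. If $p\ge c$, we are done. Otherwise $p\le-c$ or $\dist(X,\pO)>c$. In both cases $\E$ is bounded below by a positive constant, while the left-hand side of \eqref{eq:lyap} is bounded. This proves the claim.

With $K$ a bound for the speeds, we also have $\frac{d}{dt}|X-Y|\le C\E+K|\chi-\tilde\chi|$. Gronwall's Lemma, applied to $|X-Y|+\frac{K+1}{c}|y-\tilde y|$, yields
\begin{equation}\label{eq:chi}
|X(t)-Y(t)|+\int_0^t|\chi-\tilde\chi|\,ds\le CD(t).
\end{equation}

On each component of $\{t:\dist(X(t),\pO)<c\}$ the function $p$ has constant sign, so $y$ is monotone and $|\dot y|\ge c\chi$. By monotonicity, each component contains $0$ or $T$. It follows that the set where $\chi=1$ and $\dist(X,\pO)\le r$ has measure at most $Cr$, for every $r\ge0$.

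Take $r=\Delta+\sup_{[0,t]}|X-Y|$. Remove from $[0,t]$ this set and the set $\{\chi\ne\tilde\chi\}$. Their total measure is at most $C(\Delta+D(t))$. At a.e.\ remaining time, $X$ and $Y$ are either both on $\pO$ or both at distance greater than $\Delta$ from it. Then $|f(X)-\tilde f(Y)|\le\Delta+C\omega(|X-Y|)$, and \eqref{eq:trans} follows.
\end{proof}

Without transversality, we can still identify limits of characteristics.

\begin{lemma}\label{lem:closed}
Let $f$ satisfy Assumption \ref{ass:f}. Let $u^k$ be fields and $f_k$ Borel functions, with bounds independent of $k$, such that $\int_0^T\|u^k_t-u_t\|_\infty dt\to0$ and $\Delta(f_k,f)\to0$. Let weighted characteristics $(X_k,W_k)$ of $(u^k,f_k)$ converge uniformly to $(X,W)$, and put
\[
N(X):=\{t:\ X(t)\in S,\ u_t(X(t))\cdot b(X(t))=0\}.
\]
Then $\dot W=f(X)$ a.e.\ outside $N(X)$. Moreover, $X$ is a characteristic of $u$ if $d=1$ or if $N(X)$ is a null set.
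\end{lemma}

\begin{proof}
Along a subsequence, $\chi_k$ converges weakly-$*$ to some $\theta$ with values in $[0,1]$. Then $\dot X=\theta\,u_t(X)$, and $\theta=1$ a.e.\ on $\{X\in\Omega\}$. Almost everywhere on $\{X\in\pO\}$ we have $\theta\,u\cdot n=0$, and also $(1-\theta)\,u\cdot n\ge0$ by passing to the limit. So $u\cdot n\ge0$ there, and $\theta=0$ where $u\cdot n>0$. If $d=1$ or $N(X)$ is null, then $X$ is therefore a characteristic with $\chi=\ind_\Omega(X)$.

Where $X\notin S$, we have $f_k(X_k)\to f(X)$ pointwise. If $d\ge2$, then $\chi_k\to0$ in measure on $\{X\in\pO\}\setminus N(X)$. Since $\chi_k=0$ implies $X_k\in\pO$, we get $f_k(X_k)\to f(X)$ in measure on that set. If $d=1$, then $\dot W_k\to\dot W$ weakly-$*$ and $u^k_t(X_k)\to u_t(X)$ in $L^1$. Hence \eqref{eq:flux} gives $\dot W\,u_t(X)=f(X)\,u_t(X)$ a.e. In either case $\dot W=f(X)$ a.e.\ outside $N(X)$.
\end{proof}

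\subsection{Solutions for prescribed velocity}

For a Lipschitz velocity $w$, set
\[
Q^w_t\mu:=\Phi^w_t\#\Big(\exp\Big(\int_0^tf\circ\Phi^w_s\,ds\Big)\,\mu\Big).
\]
This is the solution operator of \cite{EHM15,EHM16}; see \cite[(5.1)]{EHM16}. The formula makes sense for every bounded Borel $f$.

A finite measure $\eta$ on pairs of continuous curves $(X,W)$ with $W(0)=0$ \emph{represents} the curve $\mu$ given by
\begin{equation}\label{eq:rep}
\langle\mu_t,\phi\rangle=\int e^{W(t)}\phi(X(t))\,d\eta(X,W).
\end{equation}
We say that $\mu$ is \emph{transported by $(u,f)$} if $\eta$ can be chosen concentrated on weighted characteristics of $(u,f)$. For example, $Q^w_t\mu_0$ is transported by $(w,f)$. For a transported curve, \eqref{eq:rep} gives
\begin{equation}\label{eq:apriori}
\|\mu_t\|\le R:=e^{\|f\|_\infty T}\|\mu_0\|,\qquad
\|\mu_t-\mu_s\|\le R\,\big(\sup|u|+\|f\|_\infty\big)|t-s| .
\end{equation}
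Such a curve can be restarted at any time $t_0$, by multiplying $\eta$ by $e^{W(t_0)}$ and subtracting $W(t_0)$ from $W$.

\section{Measure-dependent velocity fields: main results}\label{sec:main}

The hypotheses on the velocity are those of \cite[Assumption 3.1]{EHM16}.

\begin{assumption}[The velocity]\label{ass:v}
For each $R>0$ there are constants $K_R,L_R,M_R$ such that, for all $\mu,\nu\in\CM_R$,
\[
\|v[\mu]\|_\infty\le K_R,\qquad|v[\mu]|_{\rm L}\le L_R,\qquad\|v[\mu]-v[\nu]\|_\infty\le M_R\|\mu-\nu\| .
\]
\end{assumption}

We call $(v,f,\mu_0)$ \emph{data} if Assumptions \ref{ass:f} and \ref{ass:v} hold and $\mu_0\in\CM^+$. We allow the velocity to be changed to $v[\mu]+\gamma(t)\,b$, where the \emph{drift} $\gamma:[0,T]\to\R$ is bounded and piecewise continuous. Equation \eqref{eq:main} is the case $\gamma=0$.

For a partition $0=t_0<\dots<t_J=T$ with mesh $h=\max_j(t_{j+1}-t_j)$, the \emph{Euler approximation} is
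\begin{equation}\label{eq:euler}
\mu_t:=Q^{w_j}_{t-t_j}\mu_{t_j}\quad\text{for }t\in(t_j,t_{j+1}],\qquad w_j:=v[\mu_{t_j}]+\gamma(t_j)\,b .
\end{equation}
It is transported by $f$ and the field that equals $w_j$ on $(t_j,t_{j+1}]$. Following \cite{EHM16}, a \emph{mild solution} is a limit of Euler approximations with $h\to0$.

We reserve the word \emph{solution} for a curve $\mu$ that starts at $\mu_0$ and is transported by $(v[\mu_t]+\gamma(t)b,\,f)$. For $d=1$ and $\gamma=0$, the chain rule in \eqref{eq:rep} shows that a solution is a weak solution in the sense of \cite{Ev16}. That is, it satisfies \eqref{eq:main} against $C^1$ test functions whose $x$-derivative vanishes at $0$ and $1$.

\begin{definition}[Well-posedness]\label{def:wp}
Let $v_k$ satisfy Assumption \ref{ass:v} with common constants, let $f_k$ be uniformly bounded Borel functions, and let $\mu_0^k\in\CM^+$. Suppose that
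\[
\|\mu^k_0-\mu_0\|+\sup_{\nu\in\CM_R}\|v_k[\nu]-v[\nu]\|_\infty+\Delta(f_k,f)\to0,
\]
where $R$ is a common bound for the masses in \eqref{eq:apriori}. For each $k$, let $\mu^k$ be a solution or an Euler approximation for $(v_k,f_k,\mu^k_0)$ and the drift $\gamma$, with meshes tending to zero. We call $(\mu^k)$ an \emph{approximating sequence}. The problem is \emph{well-posed on $[0,T]$} if it has a solution to which every approximating sequence converges.
\end{definition}

Well-posedness includes uniqueness, convergence of the Euler scheme for all partitions, and continuous dependence on all the data. It also says that the Euler limit and the boundary layer limit can be taken jointly, at any relative rate. In particular, the iterated limits agree whenever the inner limits exist.

A measure $\nu\in\CM^+$ is \emph{critical} if $v[\nu]\cdot b$ vanishes at some point of $S\cap\supp\nu$.

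\begin{theorem}[Well-posedness up to the critical time]\label{thm:local}
Let $d\ge1$ and $\gamma=0$, and let $(v,f,\mu_0)$ be data whose modulus satisfies
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
There is $T_*\in[0,\infty]$ such that the problem is well-posed on $[0,T]$ for every finite $T\le T_*$. The solution $\mu_t$ is not critical for $t<T_*$, and $\mu_{T_*}$ is critical if $T_*<\infty$. In particular, $T_*>0$ unless $\mu_0$ is critical.

If $\omega(r)=r$ and $T<T_*$, then every Euler approximation $\tilde\mu$ with mesh $h$ for $(\tilde v,\tilde f,\tilde\mu_0)$ satisfies
\begin{equation}\label{eq:rate}
\sup_{t\le T}\|\mu_t-\tilde\mu_t\|\le C\Big(h+\|\mu_0-\tilde\mu_0\|+\sup_{\nu\in\CM_R}\|v[\nu]-\tilde v[\nu]\|_\infty+\Delta(\tilde f,f)\Big).
\end{equation}
The same holds for solutions $\tilde\mu$, with $h=0$. The constant depends on the perturbed data only through $\|\tilde\mu_0\|$, $\|\tilde f\|_\infty$ and the constants of $\tilde v$ in Assumption \ref{ass:v}.
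\end{theorem}

\begin{corollary}[Global well-posedness]\label{cor:global}
Let $\gamma=0$. The problem is well-posed for all $T>0$ and all $\mu_0\in\CM^+$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d=1$, $v$ satisfies Assumption \ref{ass:v}, and $f$ is $\omega$-continuous on $[0,1]$ with \eqref{eq:osgood};
\item[(ii)] $d\ge1$, Assumptions \ref{ass:f} and \ref{ass:v} and \eqref{eq:osgood} hold, and $v[\nu]\cdot b$ has no zero on $S$ for $\nu\ne0$.
\end{enumerate}
\end{corollary}

In both cases no measure is critical (take $S=\emptyset$ in (i)), so the corollary is immediate. For $d=1$, $S=\emptyset$ and $\omega(r)=r$ we recover the main results of \cite{EHM16}. Condition \eqref{eq:osgood} also admits $\omega(r)=r\log^2(1/r)$ near $0$.

The next theorem shows that neither the restriction $T\le T_*$ nor condition \eqref{eq:osgood} can be removed.

\begin{theorem}[Sharpness]\label{thm:sharp}
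Let $\gamma=0$. In each of the cases (i)--(iv) there are $v$ satisfying Assumption \ref{ass:v}, $\mu_0\in\CM^+$ and $T>0$ for which two distinct mild solutions exist.
\begin{enumerate}
\item[(i)] $d=1$ and $f=-\ind_{\{1\}}$. One can take $v[\mu]=\K*\mu$ with $\K\in C^\infty$, and $\mu_0$ not critical. For a suitable sequence of partitions, the two iterated limits of mesh size and layer width exist and differ.
\item[(ii)] $d=1$ and $f(x)=-\omega((x-\frac34)^+)$, where $\omega$ is any modulus that violates \eqref{eq:osgood}. Again one can take $v[\mu]=\K*\mu$ with $\K\in C^\infty$.
\item[(iii)] $d=1$ and $f$ is any bounded Borel function that is not continuous.
\item[(iv)] $d\ge2$, $\Omega$ is any bounded $C^2$ domain, and $f=0$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(v)] For $d=1$ and $f=-\ind_{\{1\}}$, there are $\K\in C^\infty$, $\mu_0$ and $T$ such that, with $v[\mu]=\K*\mu$, the mild solution is unique but is not a weak solution, and no solution exists on $[0,T]$.
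\end{enumerate}
\end{theorem}

All these obstructions for piecewise Lipschitz $f$ disappear under a generic drift.

\begin{theorem}[Generic well-posedness]\label{thm:generic}
Let $d\ge1$ and $T>0$. There is a dense $G_\delta$ set $\mathcal G\subset C([0,T])$, depending only on $\Omega$ and $T$, with the following property. For every $\gamma\in\mathcal G$, every $v$ satisfying Assumption \ref{ass:v}, every piecewise Lipschitz $f$ and every $\mu_0\in\CM^+$, the problem is well-posed on $[0,T]$.
\end{theorem}

No transversality or sign condition is imposed here. Mass may reach the boundary and leave it again any number of times.

For some common interactions, one can pass critical times without a drift.

\begin{proposition}[Simple sign changes]\label{prop:simple}
Let $d=1$ and $\gamma=0$, and let $f$ be piecewise Lipschitz. Let $v[\mu]=V+\K*\mu$, where $V\in\BL$, $\K\in C^1([-1,1])$ and $\K(z-z')=0$ for all $z,z'\in S$. Suppose that, for some mild solution $\mu$ and each $z\in S$, the function $t\mapsto v[\mu_t](z)$ has a nonzero right derivative at each of its zeros in $[0,T)$. Then the problem is well-posed on $[0,T]$.
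\end{proposition}

The condition on $\K$ holds, for example, if $\K$ is odd and $f=-\ind_{\{1\}}$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{lemma}\label{lem:compact}
Every approximating sequence has a subsequence that converges to a curve $\mu$ starting at $\mu_0$. This curve is represented by a compactly supported measure $\eta$, and every $(X,W)\in\supp\eta$ satisfies the conclusions of Lemma \ref{lem:closed} for $u_t=v[\mu_t]+\gamma(t)b$. The same holds for sequences of solutions whose drifts $\gamma_k$ are uniformly bounded and converge to $\gamma$ in $L^1$.
\end{lemma}

We call such a $\mu$ a \emph{limit curve}. It is a solution on any interval in which all the sets $N(X)$ are null.

\begin{proof}
The measures $\eta^k$ that represent $\mu^k$ have bounded mass and are carried by one compact set of uniformly Lipschitz pairs. So a subsequence converges weakly to some $\eta$. By \eqref{eq:rep} and \eqref{eq:apriori}, $\mu^k$ converges to the curve represented by $\eta$. By Assumption \ref{ass:v}, the fields $u^k$ that transport $\mu^k$ satisfy $\int_0^T\|u^k_t-u_t\|_\infty dt\to0$. Every neighbourhood of a point of $\supp\eta$ has positive $\eta^k$-measure for large $k$. That point is thus a uniform limit of weighted characteristics of $(u^k,f_k)$, and Lemma \ref{lem:closed} applies.
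\end{proof}

We now prove Theorem \ref{thm:local}.

\begin{proof}
Fix a time interval, and let $\mu$ be a limit curve of Euler approximations on it. We have $\supp\mu_t=\{X(t):(X,W)\in\supp\eta\}$. By compactness, the set of times at which $\mu_t$ is critical is closed. Let $T_*$ be the first such time, if there is one. Then $\mu$ is a solution up to $T_*$, or on the whole interval if there is no such time.

Let $[0,T]$ contain no critical time. The field $u_t=v[\mu_t]$ is Lipschitz in $(t,x)$. By compactness, the hypothesis of Lemma \ref{lem:trans} holds with a single $c>0$ for all pairs in $\supp\eta$.

Let $\tilde\mu$ be an Euler approximation or a solution for $(\tilde v,\tilde f,\tilde\mu_0)$, with field $\tilde u$ and representing measure $\tilde\eta$. Let $\kappa$ be any number larger than the expression in brackets in \eqref{eq:rate}, and put
\[
g(t):=\kappa+\int_0^t\|\mu_s-\tilde\mu_s\|\,ds .
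\]
By Assumption \ref{ass:v} and \eqref{eq:apriori}, $\|u_t-\tilde u_t\|_\infty\le C(\kappa+\|\mu_t-\tilde\mu_t\|)$. Hence $D(t)\le|X(0)-Y(0)|+Cg(t)$ for any two characteristics.

Scale down the heavier of $\eta$ and $\tilde\eta$, and couple them through their initial points using \eqref{eq:coupling}. The discarded mass is at most $\kappa$. Under this coupling, $|X(0)-Y(0)|$ has integral at most $C\kappa$. By Jensen's inequality, $\omega(|X(0)-Y(0)|)$ has integral at most $C\omega(\kappa)$. We integrate \eqref{eq:trans} and use \eqref{eq:rep} and the subadditivity of $\omega$. This gives
\[
g'(t)=\|\mu_t-\tilde\mu_t\|\le C\big(g(t)+I(t)\big),\qquad I(t):=\int_0^t\omega(g(s))\,ds .
\]

Since $\omega(r)\ge r$, one integration gives $g\le\kappa+CI$. Therefore $g'\le C_1(\kappa+I)$ for some $C_1$. Define $\zeta(t)=\kappa+C_1\int_0^t(\kappa+I)\,ds$. Then $g\le\zeta$, $g'\le\zeta'$ and $\zeta''\le C_1\omega(\zeta)$. Multiplying the last inequality by $\zeta'>0$ and integrating, we obtain
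\[
(\zeta')^2\le C_1^2\kappa^2+2C_1\zeta\,\omega(\zeta)\le C\,\zeta\,\omega(\zeta).
\]
Consequently,
\[
\int_\kappa^{\zeta(T)}\frac{dr}{\sqrt{r\,\omega(r)}}\le CT,\qquad
\sup_{t\le T}\|\mu_t-\tilde\mu_t\|\le C\sqrt{\zeta(T)\,\omega(\zeta(T))}.
\]
By \eqref{eq:osgood}, $\zeta(T)\to0$ as $\kappa\to0$. If $\omega(r)=r$, then $\zeta(T)\le C\kappa$, which proves \eqref{eq:rate}.

Thus every approximating sequence converges to $\mu$ on every such interval $[0,T]$. The uniform Lipschitz bound \eqref{eq:apriori} extends the convergence to $[0,T_*]$. By uniqueness, the curves obtained from different time intervals agree. We set $T_*=\infty$ if none of them becomes critical.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:generic} and Proposition \ref{prop:simple}}

The following lemma gives uniqueness from an initial measure that may be critical. A particle that reaches $S$ at a small time $\sigma$ may do so with a speed of order only $\sigma$. But the error in its position is then also of order $\sigma$, and the two factors cancel.

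\begin{lemma}\label{lem:unique}
Let $f$ be piecewise Lipschitz. Let $\mu$ and $\tilde\mu$ be solutions with the same data and drift, and with fields $u$ and $\tilde u$. Suppose that, for some $c>0$, one of the following holds on an initial time interval.
\begin{enumerate}
\item[(a)] $d=1$, and for each $z\in S$ there is $\varsigma\in\{-1,1\}$ such that $\varsigma u_t(z)\ge ct$ and $\varsigma\tilde u_t(z)\ge ct$.
\item[(b)] $d\ge2$, and along every characteristic of $u$ or $\tilde u$ that stays in the collar, the normal component $p$ of the field is Lipschitz with $c\le\dot p\le1/c$.
\end{enumerate}
Then $\mu=\tilde\mu$ on $[0,\tau]$ for some $\tau>0$.
\end{lemma}

\begin{proof}
Let $\tau$ be small, and put $\E=\sup_{t\le\tau}\|u_t-\tilde u_t\|_\infty$. We will find Borel sets $B_\tau$, decreasing to $\emptyset$ as $\tau\downarrow0$, such that weighted characteristics $(X,W)$ of $(u,f)$ and $(Y,\tilde W)$ of $(\tilde u,f)$ with the same initial point $x$ satisfy
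\begin{equation}\label{eq:contract}
|X-Y|+|W-\tilde W|\le C\big(\tau+\ind_{B_\tau}(x)\big)\E\qquad\text{on }[0,\tau].
\end{equation}
Here $C$ does not depend on $\tau$. This suffices. Indeed, coupling the two representations through their initial points gives
\[
\E\le M_R\sup_{t\le\tau}\|\mu_t-\tilde\mu_t\|\le C\big(\tau+\mu_0(B_\tau)\big)\E .
\]
For small $\tau$ this forces $\E=0$ and $\mu=\tilde\mu$ on $[0,\tau]$.

Let $K$ and $L$ bound the size and the spatial Lipschitz constants of the fields. If $\dist(x,S)>K\tau$, then neither curve reaches $S$, and \eqref{eq:contract} follows from \eqref{eq:stop} or from Gronwall's Lemma. So assume that $\dist(x,S)\le K\tau$.

\emph{Case (a).} Let $B_\tau=\{0<\dist(\cdot,S)\le K\tau\}$. By \eqref{eq:stop}, $|X(t)-Y(t)|\le Ct\E$. Let $z$ be the point of $S$ near $x$. No other point of $S\cup\{0,1\}$ is reached. By reflection we may assume $\varsigma=1$. While $X<z$, we have
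\begin{equation}\label{eq:approach}
\frac{d}{dt}\big[e^{-Lt}(z-X)\big]\le-ct\,e^{-Lt},
\end{equation}
and likewise for $Y$. So once $X\ge z$, this remains true. If $z<1$, then $X=z$ only on a null set, because $u_t(z)>0$ for $t>0$.

Let $\sigma$ and $\tilde\sigma$ be the first times at which $X\ge z$ and $Y\ge z$, truncated at $\tau$. At a.e.\ time not between $\sigma$ and $\tilde\sigma$, the curves lie in the same component of $[0,1]\setminus S$ or are both at $z=1$. Hence $|W-\tilde W|\le C(\tau\E+|\sigma-\tilde\sigma|)$.

If $x\ge z$, both times are zero. Otherwise $x\in B_\tau$ and both times are positive. Suppose that $\sigma<\tilde\sigma$. Then $z-Y(\sigma)\le C\sigma\E$. Integrating \eqref{eq:approach} for $Y$ over $(\sigma,\tilde\sigma)$ gives $c\,\sigma(\tilde\sigma-\sigma)\le C\sigma\E$. By symmetry, $|\sigma-\tilde\sigma|\le C\E$, and \eqref{eq:contract} follows.

\emph{Case (b).} Put $p_0=u_0\cdot n=\tilde u_0\cdot n$ and
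\[
B_\tau=\{0<\dist(\cdot,\pO)\le K\tau\}\cup\{x\in\pO:-\tau/c\le p_0(x)<0\}.
\]
Recall that $y=\varrho(X)\ge0$ satisfies $\dot y=-\chi p$. If $x\in\pO$ and $p_0(x)\ge0$, then $p>0$ for $t>0$. Thus $y\equiv0$ and $\chi=0$ a.e. The same holds for $Y$, so both curves are at rest and \eqref{eq:contract} is trivial.

Otherwise $y>0$ for small $t>0$. Let $\sigma$ be the first positive zero of $y$, truncated at $\tau$. If $\sigma<\tau$, then $p(\sigma)\ge0$. Since $p$ increases, $X$ is at rest on $\pO$ after time $\sigma$. Define $\tilde y$ and $\tilde\sigma$ in the same way for $Y$, and assume that $\sigma\le\tilde\sigma$. Both curves move freely in $\Omega$ on $(0,\sigma)$. Hence $|X(\sigma)-Y(\sigma)|\le C\sigma\E$, and
\[
|X-Y|+|W-\tilde W|\le C(\tau\E+\tilde\sigma-\sigma)\qquad\text{on }[0,\tau].
\]
If $x\notin B_\tau$, then $\sigma=\tilde\sigma=\tau$. If $\sigma<\tilde\sigma$, we use that $\tilde y\ge0$ and $\tilde y''\le-c$ on $(0,\tilde\sigma)$. Together with $y(\sigma)=0$, this gives
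\[
\tfrac c2\,\sigma(\tilde\sigma-\sigma)\le\tilde y(\sigma)\le C\sigma\E .
\]
So $\tilde\sigma-\sigma\le C\E$, and \eqref{eq:contract} follows.
\end{proof}

We turn to Theorem \ref{thm:generic}.

\begin{proof}
For $i,l\in\N$, let $\D_{i,l}$ be the class of data with the following properties:
\begin{itemize}
\item $\|\mu_0\|\le i$, $\|f\|_\infty\le i$, and $f$ is piecewise Lipschitz with constant at most $i$ on each piece;
\item if $d=1$, then $S\supset\{0,1\}$ and the points of $S$ are at least $1/i$ apart;
\item $K_R,L_R,M_R\le l$ for $R=ie^{iT}$.
\end{itemize}
Only the restriction of $v$ to $\CM_R$ plays a role. Enlarging $S$ only decreases $\Delta$, so these countably many classes cover all the data in the theorem. By the Arzel\`a--Ascoli theorem, every sequence in a class has a subsequence that converges, in the sense of Definition \ref{def:wp}, to a member of that class.

\emph{Step 1: sawtooth drifts.} Fix a class $\D$ and $G>0$. Consider all solutions with data in $\D$ and drift bounded by $G$, together with their limit curves. They satisfy \eqref{eq:apriori} with common constants, and their fields have a common bound $K$. So there is $\Lambda=\Lambda(\D,G)$ such that
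\begin{equation}\label{eq:ell}
\ell(t):=v[\mu_t](X(t))\cdot b(X(t))
\end{equation}
is $\Lambda$-Lipschitz for each such $\mu$ and each curve $X$ of speed at most $K$. While $X$ is near $S$, we have $|b(X)|=1$ and hence $u_t(X)\cdot b(X)=\ell+\gamma$.

A \emph{sawtooth} of slope $\lambda$ is a right-continuous, piecewise affine function with finitely many pieces, all of slope $\lambda$. Let $\gamma$ be a sawtooth with $\|\gamma\|_\infty\le G$ and $\lambda>\Lambda$. On each piece, $\ell+\gamma$ increases at a rate between $\lambda-\Lambda$ and $\lambda+\Lambda$. Therefore all the sets $N(X)$ are finite, and the limit curves above that have drift $\gamma$ are solutions.

Moreover, if two solutions with the same data and this drift agree at a time $t_0<T$, then Lemma \ref{lem:unique} applies after restarting at $t_0$. In case (a), we take $\varsigma$ to be the sign of $u_{t_0}(z)$, or $\varsigma=1$ if $u_{t_0}(z)=0$. Hence solutions with this drift and data in $\D$ are unique on $[0,T]$.

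\emph{Step 2: dense open sets.} For $j\in\N$, let $\mathcal O(\D,j)$ be the interior in $C([0,T])$ of the set of all $\gamma$ with the following two properties.
\begin{enumerate}
\item[(A)] Any two solutions with drift $\gamma$ and the same data in $\D$ are at distance at most $1/j$.
\item[(B)] For every $j$-Lipschitz function $\ell$, the set $\{\ell+\gamma=0\}$ has measure at most $1/j$.
\end{enumerate}
We show that $\mathcal O(\D,j)$ is dense. Let $\gamma_0\in C([0,T])$, $0<\eps<1$ and $G=\|\gamma_0\|_\infty+2$. Choose $\lambda>\max(\Lambda(\D,G),j)$. By taking short pieces, we find a sawtooth $\gamma_1$ of slope $\lambda$ with $\|\gamma_1-\gamma_0\|_\infty<\eps$. For $\theta>0$, the set
\[
U_\theta=\{\gamma\in C([0,T]):\ \|\gamma-\gamma_0\|_\infty<2\eps,\ \|\gamma-\gamma_1\|_{L^1}<\theta\}
\]
is open. It is nonempty, as one sees by replacing the jumps of $\gamma_1$ by steep segments.

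If $\gamma_1$ has $J$ pieces and $\gamma\in U_\theta$, then
\[
|\{\ell+\gamma=0\}|\le|\{|\gamma-\gamma_1|>\sqrt\theta\}|+|\{|\ell+\gamma_1|\le\sqrt\theta\}|\le\sqrt\theta+\frac{2J\sqrt\theta}{\lambda-j}.
\]
So (B) holds throughout $U_\theta$ for small $\theta$.

Suppose that (A) fails somewhere in $U_{1/k}$ for every $k$. We then have data in $\D$, drifts converging to $\gamma_1$ in $L^1$, and pairs of solutions at distance greater than $1/j$. Pass to a subsequence along which the data converge, and apply Lemma \ref{lem:compact}. We obtain two limit curves with the same data and with drift $\gamma_1$, at distance at least $1/j$. By Step 1 both are solutions and they coincide, a contradiction. Thus $U_\theta\subset\mathcal O(\D,j)$ for small $\theta$.

\emph{Step 3: conclusion.} By Baire's theorem, $\mathcal G:=\bigcap_{i,l,j}\mathcal O(\D_{i,l},j)$ is a dense $G_\delta$ set. Let $\gamma\in\mathcal G$, and fix any data as in the theorem. For any limit curve, the functions \eqref{eq:ell} are Lipschitz. By (B), all the sets $N(X)$ are null, so every limit curve is a solution. By (A), there is at most one solution. Lemma \ref{lem:compact} now shows that a solution exists and that every approximating sequence converges to it.
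\end{proof}

Next we prove Proposition \ref{prop:simple}.

\begin{proof}
Let $\tilde\mu$ be any limit curve, and let $t_0<T$ and $z\in S$. We claim that $v[\tilde\mu_t](z)$ has a right derivative at $t_0$ that depends only on $\tilde\mu_{t_0}$.

For each pair $(X,W)$ in the support of the representing measure, $X$ is a characteristic of a continuous field. Its right derivative at $t_0$ is therefore $v[\tilde\mu_{t_0}](X(t_0))$, except that it is $0$ at a boundary point where this velocity points outwards. If $X(t_0)\notin S$, then $W$ has right derivative $f(X(t_0))$, by Lemma \ref{lem:closed}. If $X(t_0)\in S$, then $\K(z-X(t_0))=0$, so only the continuity of $W$ is needed to differentiate $e^W\K(z-X)$. In both cases the right derivative of $e^W\K(z-X)$ is $e^{W(t_0)}$ times a function of $X(t_0)$ that is determined by $\tilde\mu_{t_0}$. Dominated convergence in \eqref{eq:rep} proves the claim.

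The zeros of $v[\mu_t](z)$ are isolated from the right, hence countable. So $\mu$ is a solution. Suppose that $\tilde\mu=\mu$ on $[0,t_0]$, with $t_0<T$. By the claim, the sign condition in Lemma \ref{lem:unique}(a) holds for both curves after restarting at $t_0$. In particular $\tilde\mu$ is a solution shortly after $t_0$, and the lemma shows that it agrees with $\mu$ there. Thus $\mu$ is the only limit curve, and Lemma \ref{lem:compact} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

In parts (i)--(iv), an atom touches a singular point in the exact dynamics. The partition then decides on which side of that point the atom passes. By Lemma \ref{lem:compact}, it suffices to find two sequences of Euler approximations, with meshes tending to zero, that stay a positive distance apart. Passing to subsequences makes the meshes nonincreasing, as required in \cite{EHM16}.

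\begin{proof}[Proof of (i) and (ii)]
Let $z=1$ in (i) and $z=\frac34$ in (ii), and take $S=\{z\}$. In (ii), $f$ is locally Lipschitz off $z$, so Theorem \ref{thm:local} is available in both cases. Put $a=\frac1{200}$ and $T=\frac1{50}$. Choose a smooth function $\beta$ with
\[
|\beta|\le\tfrac12,\qquad\beta>0\ \text{ on }[-a,0),\qquad\beta'(-a)>0 .
\]
On $[0,\frac18]$, let $\beta(r)=-r/2$ in (i) and $\beta=0$ in (ii). Choose a smooth kernel with
\[
\K=0\ \text{ on }[-1,-\tfrac14],\qquad\K=-1\ \text{ on }[-\tfrac18,\tfrac18],\qquad\K(z-\tfrac14+r)=1+\beta(r)\ \text{ for }|r|\le\tfrac18 .
\]
Let $r^0$ solve $\dot r=1+\beta(r)$ with $r(0)=-a$, and let $t_*<a$ be the time at which $r^0=0$. Put
\[
s(t)=\tfrac14+t_*-t,\qquad x^0(t)=z+r^0(t)+t_*-t,\qquad\mu_0=\delta_{s(0)}+\delta_{x^0(0)} .
\]
Since $\dot x^0=\beta(r^0)$, the curve $x^0$ increases to $z$ at time $t_*$ and never exceeds $z$.

All solutions and Euler approximations have the form $\delta_{s(t)}+m(t)\delta_{x(t)}$ with $0<m\le1$. Indeed, our choice of $T$ keeps all arguments of $\K$ in the three intervals above. Write $r=x-z+t-t_*$. In the exact dynamics, the second atom satisfies
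\begin{equation}\label{eq:atom}
\dot x=1-m+\beta(r),\qquad\dot m=f(x)\,m,
\end{equation}
except that it is stopped at $x=1$. In an Euler step that starts at $t_1$, its velocity is $1-m(t_1)+\beta(r-(t-t_1))$.

\emph{One long step.} Consider the motion that is exact except for a single Euler step on $[t_1,t_1+h]\subset[0,t_*)$, where $\beta'(r^0(t_1))\ne0$ and $h$ is small. Taylor expansion gives
\[
r(t_1+h)-r^0(t_1+h)=-\tfrac12\beta'(r^0(t_1))\,h^2+O(h^3).
\]
While $x<z$ we have $m=1$, and the equation for $r$ is autonomous. So after the step, and for as long as $x<z$,
\[
r(t)=r^0(t+\sigma),\qquad x(t)=x^0(t+\sigma)+\sigma .
\]
Here $\sigma\to0$ as $h\to0$, and $\sigma$ has the sign of $-\beta'(r^0(t_1))$. Both signs occur, since $\beta'(-a)>0$ and $\beta(0)=0<\beta(-a)$.

If $\sigma<0$, the atom never reaches $z$, and $m(T)=1$.

If $\sigma>0$, the atom reaches $z$ at a time $t_h<t_*$ with $\beta(r)>0$, and $t_h\to t_*$. In case (i) it then remains at $1$. Indeed, there $m=e^{-(t-t_h)}$, and the velocity $1-e^{-(t-t_h)}+\beta(t-t_*)$ is positive on $[t_h,T]$. Hence $m(T)\le e^{-(T-t_*)}$.

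In case (ii) we have $\beta(r)\ge0$, so $x>z$ after $t_h$. The function $\zeta(t)=\int_{t_h}^t(1-m)$ is positive for $t>t_h$. By \eqref{eq:atom}, it satisfies $\zeta\le x-z$ and $\zeta''\ge c\,\omega(\zeta)$, with $c=e^{-T\omega(1)}$. Using concavity, we get
\[
(\zeta')^2\ge2c\int_0^\zeta\omega\ge c\,\zeta\,\omega(\zeta),\qquad\text{so}\qquad
\int_0^{\zeta(T)}\frac{d\xi}{\sqrt{\xi\,\omega(\xi)}}\ge\sqrt c\,(T-t_*).
\]
Since \eqref{eq:osgood} fails, $\zeta(T)$ is bounded below by a positive constant independent of $h$. So is $1-m(T)\ge\zeta(T)/T$.

None of these motions is ever critical. Apply Theorem \ref{thm:local} before and after the long step, and use that this step depends continuously on its initial data. Each motion is then a limit of Euler approximations whose other steps tend to zero. A diagonal choice gives two sequences of Euler approximations with meshes tending to zero. In the first sequence, each member stays at a positive distance from $z$, and the limit is $\delta_s+\delta_{x^0}$. In the second, $1-m(T)$ is bounded below by a positive constant. This gives two distinct mild solutions.

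\emph{The iterated limits in (i).} Let $f_\eps(x)=-(1-(1-x)/\eps)^+$, and use the partitions of the first sequence. For a fixed partition and small $\eps$, the atom does not enter the layer. Letting first $\eps\to0$ and then the mesh tend to zero therefore gives $\delta_s+\delta_{x^0}$.

For fixed small $\eps$, the Euler approximations converge to the solution for $f_\eps$, by Corollary \ref{cor:global}. Until it reaches $1$, this solution satisfies $\dot r=1+\beta(r)+(1-m)$. By comparison, $x\ge x^0$, with strict inequality once the atom has entered the layer. So it reaches $1$ before time $t_*$, and it remains there by the computation above. Theorem \ref{thm:local}, applied with $T_*=t_*$, gives $m(t_*)\to1$ as $\eps\to0$. The other iterated limit is therefore $\delta_s+\delta_{x^0}$ for $t\le t_*$ and $\delta_s+e^{-(t-t_*)}\delta_1$ for $t\ge t_*$.
\end{proof}

For the next two parts, let $\beta(t)=(a-|t-a|)^+$ with $a>0$. For a partition that contains $a$ and $2a$, with steps $h_j=t_{j+1}-t_j$, we have
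\begin{equation}\label{eq:riemann}
\sum_j\beta(t_j)h_j=a^2+E,\qquad E=\frac12\sum_{a\le t_j<2a}h_j^2-\frac12\sum_{t_j<a}h_j^2 .
\end{equation}
Start from a uniform partition, and move one interior node of $(0,a)$ or of $(a,2a)$ by $\theta$. This gives $E=-\theta^2$ or $E=\theta^2$, respectively. Hence any sequence of values $E\to0$ is realized by partitions whose meshes tend to zero.

\begin{proof}[Proof of (iii)]
After a reflection, there are $z_k\uparrow z$ such that $f(z_k)$ converges to a value different from $f(z)$. Choose $a$ with $3a<z/4$ and $e^{-3a\|f\|_\infty}\ge\frac12$, and put $T=3a$. Let $\phi$ be Lipschitz, with $\phi=1$ on $[0,z/2]$ and $\phi=0$ on $[3z/4,1]$. Define
\[
s(\mu)=\frac{\int(x-z/4)\,\phi\,d\mu}{\max\big(\int\phi\,d\mu,\frac12\big)},\qquad
v[\mu]=\phi+(1-\phi)\,\beta(s(\mu)),\qquad\mu_0=\delta_{z/4}+\delta_{z-a^2} .
\]
This $v$ satisfies Assumption \ref{ass:v}. Take a partition with small $E\le0$. The first atom moves at unit speed and keeps mass at least $\frac12$, so $s(\mu_t)=t$. By \eqref{eq:riemann}, the second atom rests at $z+E$ during $[2a,3a]$. Its mass, which is also at least $\frac12$, is multiplied by $e^{af(z+E)}$ in that period. The choices $E=0$ and $E=z_k-z$ thus lead to different limits.
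\end{proof}

\begin{proof}[Proof of (iv)]
Choose an open ball in $\Omega$ whose closure meets $\pO$ in exactly one point $z$. Take coordinates in which the ball has centre $0$ and radius $\rho$, and $z=-\rho e_1$. Let $A$ be the generator of rotations in the $(e_1,e_2)$-plane, and put $a=\frac12$ and $T=\frac{3\pi}2$. Let $\hat\beta$ be a bounded Lipschitz function on $\R^d$ that equals $\beta(t)$ at $r(e_1\cos t+e_2\sin t)$, for $r\ge\rho/2$ and $0\le t\le2\pi$. Define
\[
v[\mu](x)=Ax+\hat\beta\Big(\int y\,d\mu(y)\Big)\,x,\qquad\mu_0=\delta_{\rho e^{-a^2}e_1} .
\]
Take a partition with small $|E|$. Until the atom is stopped, its polar angle is $t$. By \eqref{eq:riemann}, its radius is $\rho e^E$ for $t\ge2a$, and from then on the frozen field is always $Ax$.

If $E<0$, the atom never meets $\pO$. If $E>0$, then $e^Ez\notin\Ob$. The atom is then stopped permanently, at a time that tends to $\pi$ as $E\downarrow0$. The two limits at time $T$ are $\delta_{-\rho e_2}$ and $\delta_z$.
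\end{proof}

\begin{proof}[Proof of (v)]
Choose a smooth kernel with $|\K|\le1$ and
\[
\K=0\ \text{ on }[-1,-\tfrac14],\qquad\K(0)=1,\qquad\K(r)=-\tfrac12(1+r)\ \text{ on }[\tfrac12,1].
\]
Let $\mu_0=\delta_0+\frac{101}{100}\delta_1$ and $T=\frac1{20}$. Let $\mu$ be a mild solution or a solution. All speeds are at most $3$, so \eqref{eq:stop} and Lemma \ref{lem:closed} show that $\mu_t=\delta_t+m(t)\delta_{x(t)}$. The field at the second atom is
\[
p=m-\tfrac12(1+x-t),\qquad p(0)=\tfrac1{100},
\]
and $\dot m=f(x)m$ a.e.\ on $\{p\ne0\}$.

Almost everywhere on $\{p<0\}$ we have $x<1$, hence $\dot m=0$ and $\dot p=\frac12(1-p)>0$. So $p\ge0$ throughout, and $x\equiv1$. Almost everywhere on $\{p>0\}$ we have $\dot p=\frac12-m\le-\frac14$. Therefore $m=\frac{101}{100}e^{-t}$ until $p$ vanishes, which happens by time $\frac1{25}$. After that, $p=0$ and $m=1-t/2$.

This determines $\mu$ uniquely. On $(\frac1{25},T)$ its total mass has derivative $-\frac12$, whereas $\langle\mu_t,f\rangle=-m\ne-\frac12$. So $\mu$ is not a weak solution, and hence not a solution.
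\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Discontinuous perturbations}

On the interval, Corollary \ref{cor:global} and Theorem \ref{thm:sharp}(ii) give an exact criterion: the main theorem of \cite{EHM16} holds for all $\omega$-continuous $f$ if and only if \eqref{eq:osgood} holds. The square root appears because $f$ changes the masses, and the masses change the velocity. So $f$ acts on the positions like a force.

By Theorem \ref{thm:sharp}(iii), that theorem cannot hold for all velocities and initial measures for even a single discontinuous $f$. Transversality, on the other hand, removes the need for any regularity of $f$. It also gives the error bound \eqref{eq:rate}, which is of first order in the mesh size and in the layer width. The example in Theorem \ref{thm:sharp}(v) is a sliding mode in the sense of Filippov \cite{Fi}: in the limit, the boundary absorbs at just the rate that keeps the velocity there equal to zero.

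\subsection{Higher dimensions}

A Lipschitz estimate for stopping times is sought in \cite[Remark 2.3]{EHM16}. Inequality \eqref{eq:chi} supplies one along transversal trajectories. No such estimate holds in general. In the geometry of the proof of Theorem \ref{thm:sharp}(iv), the orbit of $\rho e_1$ under $Ax+\eps x$ is stopped by time $\pi$ for small $\eps>0$, but is never stopped for $\eps<0$.

\subsection{Future directions}

The time dependence of the drift in Theorem \ref{thm:generic} is essential for a statement about all velocities. A constant drift can be absorbed into $v$, so Theorem \ref{thm:sharp} shows that no constant belongs to $\mathcal G$. The category argument gives no rate of convergence, and we do not know whether a Brownian drift almost surely restores well-posedness for fixed data. For $d\ge2$ we have only treated discontinuities of $f$ at the boundary. Discontinuities across interior hypersurfaces are not covered by our results.

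\end{document}
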